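\documentclass{amsart}
\usepackage{times,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\Si}{S^2_{\infty}}
\newcommand{\BH}{\mathbb H}
\newcommand{\BR}{\mathbb R}
\newcommand{\CH}{\overline{\mathbb H^3}}

\begin{document}

\title{Trapped Points and Least Area Planes in Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Coskunuzer's theorem that a generic
$C^{3,\mu}$ Jordan curve in the sphere at infinity of $\BH^3$ is
spanned by only finitely many least area planes. The proof gives at
most one plane, and works in every class $C^{k,\mu}$. We sort the
curves with more than one plane into countably many families, so that
any two curves in one family intersect. Such a family is nowhere dense,
because a curve can be pushed off itself.
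\end{abstract}

\maketitle

\section{Introduction}

The asymptotic Plateau problem for disks, first studied by Anderson
\cite{A}, asks for a least area plane in $\BH^3$ spanning a given
Jordan curve in the sphere at infinity $\Si$. Coskunuzer
\cite[Theorem C]{Co1} proved that a generic $C^{3,\mu}$ curve has only
finitely many solutions, where \emph{generic} means outside a set of
first category. The aim of this paper is an elementary proof of that
theorem.

The original proof constructs a Banach manifold of conformal harmonic
maps, shows that its projection to the space of curves is Fredholm of
index $0$, and combines the Sard--Smale theorem with estimates at
infinity. The generic uniqueness theorem of \cite{Co2} builds on this
analysis, and Alexakis and Mazzeo \cite{AM} developed a Fredholm theory
for every genus.

The simplest earlier argument that we know, and the closest to ours, is
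Coskunuzer's topological proof of generic uniqueness for $C^0$ curves
\cite[Section 3]{Co3}. It solves the asymptotic Plateau problem for
curves approaching a given curve from either side, and applies Gabai's
limit theorem \cite{G} to construct two extremal planes. The region
between these planes is assigned a width. Summing widths shows that
uniqueness holds densely, and a further argument shows that having
small width is an open condition.

We keep the underlying idea of \cite{Co3}: by the Meeks--Yau exchange
trick, the regions between solutions for disjoint curves cannot
overlap. Our contribution is to fix a point of $\BH^3$ and consider all
the curves which trap it between their planes. This leads directly to
the following statement.

\medskip
\noindent\textbf{Theorem A:} The Jordan curves in $\Si$ spanned by more
than one least area plane are covered by countably many families, in
each of which any two curves intersect.
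\medskip

A family of pairwise intersecting curves is nowhere dense, so the main
theorem follows at once.

\medskip
\noindent\textbf{Theorem B:} Let $k\geq 1$ and $0\leq\mu\leq 1$.
Outside a set of first category in the space of $C^{k,\mu}$ Jordan
curves in $\Si$, every curve is spanned by at most one least area
plane.
\medskip

The case $k=3$ contains \cite[Theorem C]{Co1}. The proof needs no
existence theorem, limit of planes, extremal plane or width. Its tools
are Jordan--Brouwer separation, Sard's theorem in finite dimensions,
and the first variation of area.

Section 2 contains the definitions and the exchange trick. Theorem A is
proved in Section 3 and Theorem B in Section 4. Planes in these
sections are properly embedded. Since \cite{Co1} starts from immersed
disks with prescribed boundary values, we check in Section 5 that this
convention adds no further solutions. Section 6 has some remarks on the
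scope of the argument.

\section{Preliminaries}

We identify $\CH=\BH^3\cup\Si$ with the closed Euclidean unit ball, and
take closures in $\CH$. Hyperbolic area is denoted by $|\cdot|$.

\begin{defn}\label{plane}
Let $\Gamma\subset\Si$ be a Jordan curve. A \emph{least area plane
spanning} $\Gamma$ is a smooth, properly embedded plane
$\Sigma\subset\BH^3$ with $\overline\Sigma=\Sigma\cup\Gamma$, such that
each compact smooth disk in $\Sigma$ minimizes area among the piecewise
smooth embedded disks with the same boundary.
\end{defn}

Such a plane has zero mean curvature. By Jordan--Brouwer separation,
$\BH^3-\Sigma$ has two components, and $\Sigma$ is the frontier of
each. The set $\CH-\overline\Sigma$ is a manifold with boundary whose
interior is $\BH^3-\Sigma$, so it also has two components. We call them
the \emph{sides} of $\Sigma$. They are open in $\CH$, and every
neighborhood of a point of $\Sigma$ meets both. We say that $\Sigma$
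\emph{separates} two sets if they lie in different sides.

The only use of minimization in the proof of Theorem B is the following
transverse case of the exchange trick of Meeks and Yau \cite{MY};
compare \cite[Lemma 3.1]{Co3}.

\begin{lem}\label{exchange}
Let $\Sigma$ and $\Sigma'$ be least area planes spanning disjoint
curves. If they are transverse, then
$\overline\Sigma\cap\overline{\Sigma'}=\emptyset$.
\end{lem}

\begin{proof}
The set $\overline\Sigma\cap\overline{\Sigma'}=\Sigma\cap\Sigma'$ is
compact, so it consists of finitely many disjoint smooth circles.
Suppose it is not empty, and let $\gamma$ be one of these circles which
is innermost in $\Sigma'$. It bounds disks $D\subset\Sigma$ and
$D'\subset\Sigma'$, with $D'\cap\Sigma=\gamma$ and $|D'|\leq|D|$.
Choose a smooth disk $E\subset\Sigma$ containing $D$ in its interior.
Then $E'=(E-D)\cup D'$ is a piecewise smooth embedded disk with
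$\partial E'=\partial E$ and $|E'|\leq|E|$.

Let $\nu$ and $\nu'$ be the outward unit conormals of the two pieces of
$E'$ along $\gamma$. By transversality, $\nu+\nu'\neq0$. Extend
$-(\nu+\nu')$ to a smooth vector field supported in a small
neighborhood of $\gamma$. Its flow fixes $\partial E$. Both pieces have
zero mean curvature, so the first variation of $|E'|$ under this flow
is
$$-\int_\gamma\|\nu+\nu'\|^2<0.$$
This produces a disk with boundary $\partial E$ and area less than
$|E|$, a contradiction.
\end{proof}

\section{Trapped Points}

In this section we prove Theorem A. No smoothness of the curves is
needed.

\begin{defn}
A Jordan curve $\Gamma\subset\Si$ \emph{traps} a point $p\in\BH^3$ if,
for every $z\in\Si-\Gamma$, some least area plane spanning $\Gamma$
separates $p$ from $z$.
\end{defn}

\begin{lem}\label{open}
A curve spanned by two different least area planes traps every point of
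some nonempty open subset of $\BH^3$.
\end{lem}

\begin{proof}
Let $\Sigma_1\neq\Sigma_2$ span $\Gamma$, and let $\Omega^\pm$ be the
two components of $\Si-\Gamma$. Being connected, $\Omega^\pm$ lies in
one side of $\Sigma_i$. Call the other side $H_i^\pm$. By definition,
$\Gamma$ traps every point of $\BH^3$ in any of the open sets
$H_i^+\cap H_j^-$. It suffices to show that one of these is not empty.

This is clear if $H_i^+=H_i^-$ for some $i$. Otherwise $H_i^+$ and
$H_i^-$ are the two sides of $\Sigma_i$, for $i=1,2$. After relabeling
the planes and the signs, there is a point $x\in\Sigma_1-\Sigma_2$, and
it lies in $H_2^+$. Then $H_2^+$ is a neighborhood of a point of
$\Sigma_1$, so it meets $H_1^-$.
\end{proof}

\begin{lem}\label{meet}
Two curves which trap the same point intersect.
\end{lem}

\begin{proof}
Suppose that disjoint curves $\Gamma$ and $\Gamma'$ both trap $p$.
Since the curves are connected, they are spanned by least area planes
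$\Sigma$ and $\Sigma'$, respectively, such that
\begin{equation}\label{sep}
\Sigma\text{ separates $p$ from }\Gamma',\qquad
\Sigma'\text{ separates $p$ from }\Gamma.
\end{equation}

Sides are open and the curves are compact. Hence (\ref{sep}) remains
true if we replace $(\Sigma',\Gamma')$ by $(g\Sigma',g\Gamma')$, for
any isometry $g$ close to the identity. The isometry group acts
transitively on $\BH^3$, so by Sard's theorem $g\Sigma'$ is transverse
to $\Sigma$ for almost every $g$ (parametric transversality,
\cite[Chapter 2, \S3]{GP}). By Lemma \ref{exchange}, we may therefore
assume both (\ref{sep}) and
$\overline\Sigma\cap\overline{\Sigma'}=\emptyset$.

Follow a path from $p$ until it first meets
$\overline\Sigma\cup\overline{\Sigma'}$. By symmetry, say that it stops
on $\overline\Sigma$. The union of this path with $\overline\Sigma$ is
connected, misses $\overline{\Sigma'}$, and contains both $p$ and
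$\Gamma$. This contradicts (\ref{sep}).
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $Q\subset\BH^3$ be a countable dense set. For $p\in Q$, let $F_p$
be the family of curves which trap $p$. By Lemma \ref{open}, each curve
spanned by two different least area planes belongs to some $F_p$. By
Lemma \ref{meet}, any two curves in $F_p$ intersect.
\end{proof}

\section{Generic Finiteness}

Fix $k\geq1$ and $0\leq\mu\leq1$. The space of $C^{k,\mu}$ Jordan
curves is
$$A=\{\alpha\in C^{k,\mu}(S^1,\Si)\mid\alpha\text{ is an injective
immersion}\}.$$
It is an open subset of a complete metric space, so the complement of a
set of first category in $A$ is dense. It is also open in the space of
immersions used in \cite{Co1}, so first category has the same meaning
for its subsets in either space.

\begin{lem}\label{nowhere}
If the images of any two members of $F\subset A$ intersect, then $F$ is
nowhere dense in $A$.
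\end{lem}

\begin{proof}
Let $V\subset A$ be an open set containing some $\alpha\in F$, and put
$\Gamma=\alpha(S^1)$. We must find a nonempty open subset of $V$ which
misses $F$. The set
$$V'=\{\beta\in V\mid\beta(S^1)\cap\Gamma=\emptyset\}$$
is open and misses $F$. To see that it is not empty, let $\phi_t$ be
the flow of a smooth vector field on $\Si$ transverse to $\Gamma$. Then
$\phi_t(\Gamma)\cap\Gamma=\emptyset$ for small $t>0$, and
$\phi_t\circ\alpha\to\alpha$ in $C^{k,\mu}$ as $t\to0$, because
$\phi_t\to\mathrm{id}$ smoothly.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Theorem A and Lemma \ref{nowhere}, the $\alpha\in A$ whose image is
spanned by more than one least area plane lie in a countable union of
nowhere dense sets.
\end{proof}

\section{Immersed Planes}

The proof of Theorem B is complete. This section only reconciles
Definition \ref{plane} with the parametrized planes counted in
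\cite{Co1}. We allow a larger class than is used there, by asking only
for continuity at the boundary. The plan is that of
\cite[Theorem 4.5]{Co1}, with the appeal to regularity at infinity
replaced by a direct rescaling argument in the manner of Hardt and Lin
\cite{HL}. We use two classical results.

\begin{lem}[Schoen \cite{S}]\label{schoen}
The second fundamental form of a complete, orientable, stable, immersed
minimal surface in $\BH^3$ is bounded by an absolute constant.
\end{lem}

\begin{lem}[Meeks--Yau \cite{MY}]\label{my}
Let $B\subset\BH^3$ be a closed geodesic ball, and let
$\gamma\subset\partial B$ be a smooth Jordan curve. An immersed disk in
$B$ which minimizes area among all Lipschitz disks with boundary
$\gamma$ is embedded.
\end{lem}

\begin{thm}\label{immersed}
Let $\Delta$ be the open unit disk, and let $\Gamma\subset\Si$ be a
$C^2$ Jordan curve. Let $f:\overline\Delta\to\CH$ be continuous and map
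$\partial\Delta$ homeomorphically onto $\Gamma$. Suppose that
$f|_\Delta$ is a smooth immersion into $\BH^3$ which, on each compact
smooth subdisk, minimizes area among Lipschitz maps with the same
boundary values. Then $f$ is injective. Hence $f(\Delta)$ is a least
area plane spanning $\Gamma$ in the sense of Definition \ref{plane}.
\end{thm}

\begin{proof}
The immersion $f|_\Delta$ is proper, hence complete, and it is minimal
and stable. Use the upper half space model with
$\Gamma\subset\BR^2\times\{0\}$, and write $f=(x,t)$, where $t$ is the
height. Norms and dot products below are Euclidean.

Choose $\rho>0$ so that the nearest point projection $\pi$ onto
$\Gamma$ is a $C^1$ submersion on the $\rho$-neighborhood of $\Gamma$
in $\BR^2$, and so that the open disks of radius $\rho$ tangent to
$\Gamma$ miss $\Gamma$. The maximum principle, applied with concentric
hemispheres, shows that $f$ misses the open half balls over these
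disks. In other words, if $n\in\BR^2$ is a unit normal to $\Gamma$ at a
point $a$, then
\begin{equation}\label{slab}
2\rho\,|(y-a)\cdot n|\leq\|y-a\|^2\qquad\text{for all }y\in f(\Delta).
\end{equation}
For small $\epsilon>0$, the map
$$\Phi=(\pi\circ x,t):U\to\Gamma\times(0,\epsilon),\qquad
U=\{w\in\Delta\mid t(w)<\epsilon\},$$
is defined and proper, since $f$ is continuous on $\overline\Delta$ and
$t$ vanishes exactly on $\partial\Delta$.

\medskip
\noindent\textbf{Claim 1:} For small $\epsilon$, $\Phi$ is a local
diffeomorphism.

Suppose that $d\Phi$ is singular at $w$. Put $a=\pi(x(w))$,
$d=\|x(w)-a\|<\rho$ and $h=t(w)$. Then the normal $n$ at $a$ is tangent
to the surface at $w$. By (\ref{slab}), $2\rho d\leq d^2+h^2$, so
$d\leq h$. The hyperbolic isometry $T(y)=(y-a)/h$ therefore takes
$f(w)$ to a point of height $1$ and norm at most $\sqrt2$.

Let $c:[0,1]\to\BH^3$ be the unit speed intrinsic geodesic of the
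surface $T\circ f$ which starts at $w$ with $c'(0)=n$. It stays in a
fixed compact subset of $\BH^3$, and Lemma \ref{schoen} bounds its
curvature. So $\|c\|,\|c''\|\leq C$ for an absolute constant $C\geq1$.
Now (\ref{slab}) gives $|c\cdot n|\leq C^2h/(2\rho)$, and Taylor's
formula gives
$$\frac1{2C}\leq\bigl(c(1/C)-c(0)\bigr)\cdot n\leq\frac{C^2h}{\rho}.$$
This is impossible if $\epsilon<\rho/(2C^3)$.

\medskip
\noindent\textbf{Claim 2:} $f$ is injective on $U$.

A proper local diffeomorphism is a covering, so each component of $U$
covers $\Gamma\times(0,\epsilon)$. In particular, each component has
points of arbitrarily small height, and so meets a fixed collar
$\{r<|w|<1\}\subset U$. Hence $U$ is connected. A circle $|w|=r'$ in
this collar is taken by $\pi\circ x$ to a loop homotopic in $\Gamma$ to
$f|_{\partial\Delta}$. So $\Phi$ is onto on fundamental groups, and the
covering has one sheet. Thus $\Phi$, and with it $f|_U$, is injective.

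\medskip
Finally, let $K=\{|w|\leq r\}$, with $r$ as above. Choose a geodesic
ball $B$ whose interior contains $f(K)$ and whose boundary is
transverse to $f$. The component $E$ of $f^{-1}(B)$ containing $K$ is a
compact smooth domain. It is a disk, by the maximum principle for the
distance to the center of $B$. Since $\partial E\subset U$, the map $f$
embeds $\partial E$ in $\partial B$. By Lemma \ref{my}, $f$ is
injective on $E$, and hence on $K$. Now let $r\to1$.
\end{proof}

\section{Concluding Remarks}

\subsection{Genericity:}
Theorem A also shows that a collection of pairwise disjoint curves has
only countably many members with more than one least area plane. This
is the density step of \cite{Co3}, and countability arguments of this
kind are familiar for ordered boundary data in other variational
problems; see for example \cite[Section 3]{FY}. Our proof does not give
the open set of uniqueness curves obtained in \cite{Co2}. It also
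bypasses, rather than reproves, the theorems of \cite{Co1} on the
manifold of minimal planes and its Fredholm projection.

\subsection{Regularity:}
Smoothness entered the proof of Theorem B only in pushing a curve off
itself. For a continuous Jordan curve this can be done with the
Schoenflies theorem. So Theorem B, for planes as in Definition
\ref{plane}, holds in the $C^0$ topology as well. The proof given in
Section 4 applies unchanged to the $C^\infty$ topology.

\subsection{Existence and Properness:}
A $C^1$ Jordan curve is spanned by at least one properly embedded least
area plane (\cite{A}, \cite[Theorem 3.2]{Co5}), so ``at most one'' in
Theorem B can be read as ``exactly one''. Some authors define least
area planes to be complete and embedded, without assuming properness.
When the asymptotic boundary is a $C^1$ Jordan curve, such planes are
proper \cite[Theorem 5.2]{Co4}, so Theorem B covers this convention
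too. Neither fact was used above.

\end{document}
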